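# Density of states for the π-flux state with Gamma-distributed random hopping: Exact amplitudes of the Gade singularity

Claude

*Autonomous unpublished manuscript*

## Abstract

Motrunich, Damle, and Huse and then Mudry, Ryu, and Furusaki argued that the density of states of a two-dimensional bipartite lattice with real random hopping diverges at the band center as $|\varepsilon|^{-1}\exp(-c|\ln\varepsilon|^{2/3})$. The constant $c$ has been related to the microscopic disorder only perturbatively. We compute it, and the first correction to this law, at arbitrary disorder strength for a π-flux lattice with independent Gamma-distributed hopping amplitudes. The integrated density of states obeys $\ln N=-c|\ln\varepsilon|^{2/3}-(v+\frac12)\sqrt c\,|\ln\varepsilon|^{1/3}+\cdots$, where $c=[9v(1+v)]^{1/3}$ and $v$ is fixed by an explicit integral. The calculation uses neither replicas nor supersymmetry. It rests on a change to action-angle variables, in which every moment of the zero-mode amplitude is a determinant.

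## I. Introduction

Sublattice symmetry allows disorder to make the density of states (DOS) singular at the band center. In one dimension this has been known since Dyson solved a chain with Gamma-distributed couplings [1]. In two dimensions, Gade and Wegner [2] predicted that the number of levels in $(0,\varepsilon)$ per unit cell behaves as

$$
N(\varepsilon)\sim\exp\left(-c|\ln\varepsilon|^{\kappa}\right), \tag{1.1}
$$

with $\kappa=1/2$. Motrunich, Damle, and Huse [3] corrected the exponent to $\kappa=2/3$.

Mudry, Ryu, and Furusaki [4] obtained $\kappa=2/3$ for the weakly disordered π-flux state. They used the continuum model of Hatsugai, Wen, and Kohmoto [5], in which Dirac fermions feel an imaginary vector potential of variance $g_A$ and a complex mass of variance $g_M$. The mass makes $g_A$ grow logarithmically with length [6].

Later work extended this analysis to other observables and to the nonlinear σ model [7]. In all these treatments $c$ depends on the couplings of an effective theory, whose relation to a lattice model is known only at weak disorder. We know of no two-dimensional lattice model with independent random bonds for which $c$ has been computed beyond that limit.

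In this paper we do so for the π-flux lattice defined in Sec. II. Throughout its critical phase we find

$$
\begin{aligned}
\ln N(\varepsilon)&=-c\,|\ln\varepsilon|^{2/3}-\left(v+\tfrac12\right)\sqrt c\;|\ln\varepsilon|^{1/3}+O\!\left(|\ln\varepsilon|^{2/9}\right),\\
c&=\left[9v(1+v)\right]^{1/3}.
\end{aligned}\tag{1.2}
$$

When all bonds have the same mean, $v>0$ is the solution of

$$
\ln\mu=\int_0^\infty d\tau\left[\frac1{\pi+\tau}-\frac1{v+\tau\tanh\tau}\right], \tag{1.3}
$$

where $\mu$ is the squared ratio of the mean to the standard deviation of a random bond. The general case is Eq. (4.9).

The bond distribution is the one that Duits and Van Peski [8] showed to be preserved by domino shuffling. We combine it with the spectral theory of periodic dimer models [9–12]. Treating random couplings as a Gibbs ensemble of an integrable system has a one-dimensional precedent in the Toda chain [13].

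The steps of the derivation do not all have the same status.

1. Equations (3.3) and (5.5) are exact at finite size, given the cited theorems.
2. The thermodynamic limit is taken by a saddle point and by coarse graining. Nothing is expanded in the disorder, but we give no rigorous error bounds.
3. The passage from zero modes to the DOS uses the scaling picture of Refs. [3,4], for which we obtain an independent test.

Equation (1.2) is therefore a derivation in the sense of theoretical physics, not a mathematical theorem.

Section II defines the model and its spectral curve. Section III rewrites the disorder average, and Sec. IV takes the thermodynamic limit. Zero modes are studied in Sec. V and the DOS in Sec. VI. Two technical steps are left to the Appendixes.

## II. Definitions

### A. Lattice model

Label each sublattice of the square lattice by $r=(r_1,r_2)\in\mathbb Z^2$. The Hamiltonian is

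$$
H=\begin{pmatrix}0&D\\D^\dagger&0\end{pmatrix},
$$

$$
(D\Psi)(r)=a_r\Psi(r)+\lambda b_r\Psi(r+e_1)+\mu\Psi(r+e_2)-\lambda\mu\Psi(r+e_1+e_2). \tag{2.1}
$$

The minus sign puts a flux π through every plaquette. The constants $\lambda,\mu$ are positive. All $a_r,b_r$ are independent, with densities proportional to $a^{\alpha-1}e^{-a}$ and $b^{\beta-1}e^{-b}$.

The isotropic lattice has $\lambda=1$ and $\alpha=\beta=\mu$. For large $\mu$ its continuum limit is the model of Refs. [4,5], with $g_A=g_M=1/(2\mu)$.

### B. Spectral curve

Take a sample of $L\times L$ cells and set $l=\ln L$. Put $\lambda=\mu=1$ and impose $\Psi(r+Le_1)=z\Psi(r)$ and $\Psi(r+Le_2)=w\Psi(r)$. A similarity transformation shows that the physical problem is recovered at $|z|=\lambda^L$, $|w|=\mu^L$. The spectral curve is $P(z,w):=\det D=0$. We use four known facts about it.

**(i) Shape [9,10].** Its real locus consists of an outer oval and, generically, $(L-1)^2$ inner ovals. The inner ovals are labeled by the interior integer points $n$ of the square $[0,L]^2$.

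The ovals cut the curve into two conjugate halves. One half, $\Sigma$, is mapped one-to-one by $X=(\ln|z|,\ln|w|)$ onto a planar region called the amoeba. Inner oval $n$ bounds a hole in the amoeba, whose area we call $\pi^2I_n$.

**(ii) Monge–Ampère equation [9].** Let $R(X)$ be the average of $\ln|P|$ over the phases of $z$ and $w$. It is convex, its gradient equals $n$ on hole $n$, and $\det R''=\pi^{-2}$ on the amoeba. Its Legendre transform therefore obeys

$$
\det\sigma_L''=\pi^2\Big[1+\sum_nI_n\,\delta(\,\cdot-n)\Big],\qquad X=\nabla\sigma_L. \tag{2.2}
$$

Up to signs and constants, $\pi\nabla R=(\arg w,\arg z)$.

**(iii) Punctures [10].** The points where $z$ or $w$ is $0$ or $\infty$ lie on the outer oval. They fix $\sigma_L$ on the boundary of the square. There is one for each zigzag path of the lattice:

$$
|w|=\prod_{\rm column}a\ \ (z=0),\qquad |w|=\prod_{\rm column}b\ \ (z=\infty),\qquad |z|=\prod_{\rm row}\frac ab\ \ (w=0). \tag{2.3}
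$$

The $L$ paths made of nonrandom bonds all give the same puncture $p_\infty$, at $z=1$, $w=\infty$.

**(iv) Angles [10,12].** Up to gauge transformations, the bonds are determined by the punctures, the $I_n$, and angles $t_n\in\mathbb R/\mathbb Z$.

Let $\omega_j$ be the holomorphic differentials normalized by $\oint_k\omega_j=\delta_{jk}$ on the inner ovals. Let $\mathcal A(p)=\int_{p_\infty}^p\omega$, let $\vartheta$ be the Riemann theta function, and let $E$ be the prime form [14]. Up to a gauge factor, the null vector of $D$ at a point $p$ of the curve is $\vartheta(\mathcal A(p)+t_r)$ times a $t$-independent product of prime forms. Here $t_r$ is $t$ shifted by a real vector that depends on $r$.

This theta function has one zero $p_n$ on each inner oval and no others. The relation $t_r={\rm const}-\sum_n\mathcal A(p_n)$ maps the product of the inner ovals one-to-one onto the torus of angles.

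## III. Disorder average in action-angle variables

The disorder distribution is

$$
\prod_r a_r^{\alpha}\,b_r^{\beta}\,e^{-a_r-b_r}\,d\ln a_r\,d\ln b_r. \tag{3.1}
$$

We treat the powers, the exponential, and the volume element in turn.

By Eq. (2.3), the product of the powers depends only on the punctures.

For the exponential, let $W_m$ be the sum of $a_r+b_r$ over the row $r_2=m$. The gauge transformations that preserve the nonrandom bonds multiply the random bonds of row $m$ by a factor $k_m$, with $\prod_mk_m=1$. The integral of $\exp(-\sum_mW_m)$ over these transformations depends only on the geometric mean $\bar W$ of the $W_m$.

This mean is a property of the curve. If $T$ translates along a row, a null vector obeys $(1-T)\Psi_{m+1}=-(a+bT)\Psi_m$. Near $p_\infty$ we have $|\Psi_{m+1}|\gg|\Psi_m|$, so $\Psi$ is constant along each row to leading order. Summing over the row gives

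$$
\frac{\Psi_{m+1}}{\Psi_m}\simeq\frac{W_m}{z-1},\qquad w\,(z-1)^L\to\bar W^L. \tag{3.2}
$$

Finally, the logarithms of the gauge-invariant products of bonds are linear in $\ln a$ and $\ln b$. The volume element thus descends to the flat measure on them. Appendix A shows that $(\pi^2I_n,t_n)$ are action-angle variables for this measure. Hence

$$
d\,{\rm Prob}=F({\rm punctures},\bar W)\;d({\rm punctures})\prod_ndI_n\,dt_n \tag{3.3}
$$

for some function $F$.

Given the curve, the angles are independent and uniform. Given the punctures and $\bar W$, the actions $I_n$ are distributed with the flat measure. Both statements hold at any disorder strength.

## IV. Thermodynamic limit

### A. Distribution of the holes

Set $s=n/L$, $B=X/L$, and $\sigma=\sigma_L/L^2$. As $L\to\infty$, the punctures of each family in Eq. (2.3) coalesce. The law of large numbers gives

$$
B_2|_{z=0}=\psi(\alpha),\qquad B_2|_{z=\infty}=\psi(\beta),\qquad \bar W/L=\alpha+\beta, \tag{4.1}
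$$

where $\psi$ is the digamma function.

Consider a small cell in $s$ that contains many holes, with mean action $1/v$. The flat measure assigns it an entropy $-\ln v$ per hole. Within the cell, it makes the actions independent and exponentially distributed:

$$
{\rm Prob}(I_n)=v\,e^{-vI_n}. \tag{4.2}
$$

Equation (2.2) coarse grains to

$$
\det\sigma''=\pi^2K^2,\qquad K^2=1+\frac1v. \tag{4.3}
$$

We call $K$ the stiffness. It equals 1 in the clean system.

The profile $v(s)$ maximizes the entropy $L^2\int d^2s\,\ln(\det\sigma''/\pi^2-1)$. Let $\pi M$ be the cofactor matrix of $\sigma''$, so that $\partial_iM_{ij}=0$ and $\det M=K^2$. Varying $\sigma$ gives

$$
\partial_i\left(M_{ij}\,\partial_jv\right)=0, \tag{4.4}
$$

an equation of Abreu type [15].

The punctures fix $\sigma$ on the boundary but leave its normal derivative free, apart from the single constraint (3.2). The boundary terms of the variation therefore require $v=0$ on the outer oval, except for a pole at $p_\infty$.

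### B. Solution

In coordinates where $M$ is isotropic, Eq. (4.4) reads $\nabla\cdot(K\nabla v)=0$. Since $K$ depends only on $v$, the function $Y=\pi^{-1}\int_0^vK\,dv$ is harmonic. It is positive and vanishes on the boundary away from $p_\infty$. It is therefore the imaginary part of a conformal map $\xi+iY$ onto the upper half plane, with $p_\infty$ sent to infinity.

We use $(\xi,v)$ as coordinates. The relation $B=\nabla\sigma$ says that $M\nabla s_1$ and $M\nabla s_2$ are rotated gradients of $B_2/\pi$ and $B_1/\pi$. In the new coordinates, both $(U,S)=(B_2,s_1)$ and $(U,S)=(B_1,1-s_2)$ then solve the linear system

$$
\partial_\xi U=\pi^2\,\partial_vS,\qquad \partial_vU=-\left(1+\frac1v\right)\partial_\xi S. \tag{4.5}
$$

Define $\Lambda=(\tau+v\coth\tau)/\pi$. An elementary solution is

$$
\begin{aligned}
S(\xi,v)&=\frac12-\frac1{\pi^2}\int_0^\infty\frac{\xi\,d\tau}{\xi^2+\Lambda^2},\\
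U(\xi,v)&=\int_0^\infty d\tau\left[\frac1{\pi+\tau}-\frac{\Lambda\coth\tau}{\pi(\xi^2+\Lambda^2)}\right].
\end{aligned}\tag{4.6}
$$

The first equation of (4.5) holds under the integral sign. For the second,

$$
\partial_vU+K^2\partial_\xi S=\frac1{\pi^2}\int_0^\infty d\tau\,(K^2-\coth^2\tau)\,\partial_\Lambda\frac{\Lambda}{\xi^2+\Lambda^2}.
$$

Because $\partial_\tau\Lambda=(v/\pi)(K^2-\coth^2\tau)$, the integrand is a total derivative. The integral vanishes since $\Lambda\to\infty$ at both ends.

As $v\to0$, $S$ tends to 1 for $\xi<0$ and to 0 for $\xi>0$. In $U$, the region $\tau\sim v$ contributes $-1/(2|\xi|)$. Adding the rest and using Binet's formula gives

$$
U(\xi,0)=\ln|\xi|-\frac1{2|\xi|}-\int_0^\infty\frac{2y\,dy}{(\xi^2+y^2)(e^{2\pi y}-1)}=\psi(|\xi|). \tag{4.7}
$$

At large distance, $U+i\pi S\simeq\ln(\xi+iv/\pi)$.

Let $\xi_1<\xi_2<\xi_3$ be the positions of the punctures $z=\infty$, $w=0$, and $z=0$. On the four arcs between the punctures, $s$ takes the four corner values of the unit square. Thus

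$$
\begin{aligned}
s_1&=S(\xi-\xi_2,v),&B_2&=U(\xi-\xi_2,v)+C,\\
1-s_2&=S(\xi-\xi_3,v)-S(\xi-\xi_1,v),&B_1&=U(\xi-\xi_3,v)-U(\xi-\xi_1,v).
\end{aligned}\tag{4.8}
$$

Equations (3.2) and (4.1) become

$$
\psi(\xi_3-\xi_2)+C=\psi(\alpha),\quad \psi(\xi_2-\xi_1)+C=\psi(\beta),\quad e^C(\xi_3-\xi_1)=\alpha+\beta.
$$

These are the equations that recover two Gamma laws with a common scale from their mean logarithms and total mean. Their solution is unique: $C=0$, $\xi_2-\xi_1=\beta$, and $\xi_3-\xi_2=\alpha$.

Choosing $\xi_1=0$, the value of $v$ at the physical point follows from

$$
\ln\lambda=U(\xi-\alpha-\beta,v)-U(\xi,v),\qquad \ln\mu=U(\xi-\beta,v). \tag{4.9}
$$

The critical phase is the set of $(\lambda,\mu)$ reached with $v>0$. For $\alpha=\beta$ and $\lambda=1$ we have $\xi=\alpha$, and Eq. (4.9) reduces to Eq. (1.3).

### C. Two checks

*Weak disorder.* For the isotropic lattice, Eq. (1.3) gives $v=\pi\mu+O(1/\mu)$. This can be compared with degenerate perturbation theory.

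Near a Dirac point, $D/\mu\simeq(i-1)\delta B_1-(1+i)\delta B_2$. The two Dirac points are coupled by a Fourier coefficient $m$ of the disorder. It is a complex Gaussian variable with $\overline{|m|^2}=2/(\mu L^2)$. The hole is the disk $2|\delta B|^2<|m|^2$, so $I=L^2|m|^2/(2\pi)$. This is exponentially distributed with mean $1/(\pi\mu)$, as Eq. (4.2) requires.

*Edge of the critical phase.* For $\beta\to0$ the $b$ bonds vanish. The hopping expansion of $D^{-1}$ is then the partition function of the log-Gamma polymer.

Seppäläinen [16] proved that its logarithm, for $N_1$ and $N_2$ steps of the two kinds, grows as $\min_\xi[-N_1\psi(\xi)-N_2\psi(\alpha-\xi)]$. The expansion therefore stops decaying on the curve

$$
\ln\mu=\psi(\xi),\qquad\ln(\lambda\mu)=\psi(\alpha-\xi),\qquad0<\xi<\alpha.
$$

Equations (4.7) and (4.9) give precisely this curve at $v=0$, for every $\alpha$. Only the positions of the punctures were used as input, so this tests the solution nonperturbatively.

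## V. Zero modes

Let $u\in\Sigma$ be a point within a distance of order one of the physical value of $X$. We measure $n$ from $u$ and apply an area-preserving linear map that makes $M=K\,\mathbb 1$ there. From now on $K$ and $v$ are evaluated at this point.

### A. Running variance of the vector potential

An imaginary vector potential $A$ translates the amoeba by $L^{-1}\int d^2r\,A$. For white noise, each component of this shift has variance $g_A$. We accordingly define $g_A(l)$ as the variance of a component of $X$ at fixed $n$.

Linearizing Eq. (2.2), as in the random matching problem [17], gives $\nabla^2\delta\sigma_L=(\pi/K)\,\delta I$. Hence

$$
\delta X=-\frac1{2K}\sum_n\delta I_n\,\frac n{|n|^2}. \tag{5.1}
$$

By Eq. (4.2), the $\delta I_n$ are independent with variance $v^{-2}=(K^2-1)^2$. The global constraints matter only for $|n|\sim L$. Using $\sum_nn_1^2/|n|^4\simeq\pi l$, we find

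$$
g_A(l)=\frac\pi4\left(K-\frac1K\right)^2l+O(1). \tag{5.2}
$$

The higher cumulants of Eq. (5.1) are convergent sums and stay of order one.

At weak disorder Eq. (5.2) gives $dg_A/dl=g_M^2/\pi$. This matches the squared logarithm in the two-point functions of Refs. [4,6].

There is also a check at the next order. At fixed $X$, the slope of the associated dimer height function fluctuates by $\delta n=\delta X/(\pi K)$. Summed over scales, this gives $2\pi$ times the height a mean-square increment $\frac12(1-K^{-2})^2\,l^2$. With $1/K=T/T_c=1-\tau_0$, the amplitude is $2\tau_0^2-2\tau_0^3+O(\tau_0^4)$. This is the two-loop result for the Cardy–Ostlund phase [18].

### B. Moments of the zero mode

Equation (3.2) fixes the gauge factor in (iv). The amplitude of the zero mode is $e^{\phi(r)}$, with

$$
\phi(r)=\ln\left|\frac{\vartheta(\mathcal A(u)+t_r)}{\vartheta(t_r)}\right|. \tag{5.3}
$$

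We have dropped the Bloch factor and one factor for each row and column. The logarithm of the latter factors is a sum of $O(L)$ fluctuating terms of size $L^{-1/2}$, so it is of order one.

The angular average of $\phi$ vanishes. Indeed, $\vartheta(\mathcal A(p)+t)$ has no zero inside $\Sigma$, so the average of its logarithm is holomorphic in $p$. That average is constant on the outer oval, where $\mathcal A$ is real, and hence constant everywhere.

Now introduce

$$
f(p)=\frac12\ln\left|\frac{E(p,u)\,E(p,\bar u)}{E(p,p_\infty)^2}\right|.
$$

This function is harmonic in $\Sigma$ with zero normal derivative, apart from a source at $u$ and a sink at $p_\infty$.

For two real vectors $t$ and $t'$, the function $\ln|\vartheta(\mathcal A(p)+t)/\vartheta(\mathcal A(p)+t')|$ obeys the same boundary condition. Its sources and sinks are the zeros $p_n$ and $p_n'$. Green's identity applied to these two functions shows that $\phi-\sum_nf(p_n)$ does not depend on the angles.

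Uniform angles give the zeros the joint density $\det[\omega_j(p_k)]$. The mean of $f(p_k)$ is then $f_k=\oint_kf\,\omega_k$. Since $\phi$ has zero mean,

$$
\phi=\sum_k\left[f(p_k)-f_k\right]. \tag{5.4}
$$

Each column of the density involves only one $p_k$. The average over angles can thus be done column by column:

$$
\overline{e^{q\phi}}=\det_{jk}\left[\oint_ke^{q(f-f_k)}\,\omega_j\right]. \tag{5.5}
$$

This holds for every curve, every $L$, and every real $q$.

With $Q_{jk}=\oint_k(f-f_k)\,\omega_j$, the second order in $q$ gives

$$
\overline{\phi^2}=\sum_k\oint_k(f-f_k)^2\,\omega_k-\sum_{j\ne k}Q_{jk}Q_{kj}. \tag{5.6}
$$

The variation of $f$ along oval $k$ is of order $1/|n_k|$, so the first sum is $O(l)$. For well-separated holes, Appendix B gives the coarse-grained value

$$
Q_{jk}\simeq\pm\frac{K-K^{-1}}{4\pi}\,\frac{n_k\cdot d}{|n_k|^2\,|d|^2},\qquad d=n_k-n_j. \tag{5.7}
$$

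The second sum in Eq. (5.6) is dominated by $1\ll|d|\ll|n_k|\ll L$, where $Q_{kj}\simeq-Q_{jk}$. Apart from the constant in Eq. (5.7), summing over $d$ gives $\pi|n_k|^{-2}\ln|n_k|$, and summing over $k$ then gives $\pi^2l^2$. Therefore

$$
\overline{\phi^2}=\frac1{16}\left(K-\frac1K\right)^2l^2+O(l). \tag{5.8}
$$

In a trace of three or more factors of $Q$, the sums over separations converge at short distance. Only the overall scale then yields a logarithm. Terms with higher powers of $f-f_k$ are likewise at most $O(l)$. All higher cumulants of $\phi$ are thus $O(l)$, and the zero mode is asymptotically log-normal.

### C. Typical Green function

At a distance of order one from $u$, the inverse $D^{-1}$ has the size of its pole term, which is of rank one. For a bond $e$, the pole of $\partial\ln P/\partial\ln|D_e|$ has residue $\Omega_e/d\ln z$, where

$$
\Omega_e=\frac{\partial P}{\partial\ln|D_e|}\,\frac{dz}{z\,w\,\partial_wP}.
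$$

Take $e$ to be a nonrandom bond joining $r$ and $r'$. The two zigzag paths through it have punctures $p_\infty$ and, say, $\gamma$. The theta-function formula of Ref. [12] then reads

$$
|\Omega_e(u)|=|\varpi(u)|\,e^{\phi(r)+\phi^*(r')},\qquad \varpi(u)=\frac{E(p_\infty,\gamma)}{E(u,p_\infty)\,E(u,\gamma)}.
$$

Here $\phi^*$ describes the left null vector. It has the form (5.3) and the same distribution as $\phi$. Since the pole term has rank one, for arbitrary sites

$$
\ln|D^{-1}(r,r')|=\phi(r)+\phi^*(r')+\ln|\varpi(u)|+O(1). \tag{5.9}
$$

Two electrostatic problems determine $\varpi$. We measure distances near $u$ in units of the hole spacing.

The function $\ln|E(p,u)/E(p,\bar u)|$ is the potential of a point source when the holes are floating conductors and the outer oval is grounded. By Appendix B it behaves as $K^{-1}\ln(|n|/L)$. At unit distance from $u$ this gives

$$
\ln|E(u,\bar u)|=l/K+O(1).
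$$

The function $2f$ is the corresponding potential for insulating holes, and behaves as $K\ln|n|$. Subtracting its value at $\gamma$ from its value at unit distance from $u$ gives

$$
\ln|E(u,\bar u)|+2\ln|\varpi(u)|=-Kl+O(1).
$$

Together these yield

$$
\ln|\varpi(u)|=-x\,l+O(1),\qquad x=\frac12\left(K+\frac1K\right). \tag{5.10}
$$

The clean Dirac value $x=1$ is recovered at $K=1$.

## VI. DOS

The lowest level of the sample is $\varepsilon_1=1/\|D^{-1}\|$. Because $g_A$ grows without bound, the norms of the zero modes are frozen, that is, dominated by their largest entries [3,4]. Equation (5.9) then gives

$$
|\ln\varepsilon_1|\simeq\max\phi+\max\phi^*-x\,l. \tag{6.1}
$$

The one-point distribution already constrains the answer. The Gaussian tail from Eq. (5.8), summed over $L^2$ sites, gives $|\ln\varepsilon_1|\lesssim(K-K^{-1})\,l^{3/2}$. This excludes the Gade–Wegner scaling $|\ln\varepsilon_1|\propto l^2$.

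To obtain the amplitude we adopt the scaling hypothesis of Refs. [3,4]. It states that the coupling $g_A(l)$ also governs the fluctuations at wavelength $e^l$ inside a larger sample. The field $\phi$ is then a sum of contributions from successive scales, with variance $g_A\,dl/2\pi$.

This hypothesis can be tested here. With Eq. (5.2) it predicts

$$
\overline{\phi^2}=\int\frac{g_A\,dl}{2\pi}\simeq\frac1{16}\left(K-\frac1K\right)^2l^2,
$$

which is Eq. (5.8). Equation (5.2) came from the fluctuations of the actions, and Eq. (5.8) from those of the angles. They agree for every $K$.

On descending from the scale $L$, each step $dl$ multiplies the number of independent regions by $e^{2dl}$. Thus $\phi$ is a branching random walk whose step variance decreases along the descent. Its maximum advances at the local velocity $h=\sqrt{2g_A/\pi}$, which is the adiabatic approximation of Ref. [4].

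For branching Brownian motion with decreasing variance, this approximation is known to be exact to leading order [19]. The lag after $l$ steps is of order $l^{1/3}$ times the step size, which here is $l^{1/2}$. The non-Gaussian cumulants do not compete, since the maximum is controlled by moments of order $q\sim l^{-1/2}$.

Integrating $h$ and inserting the result into Eq. (6.1), we obtain

$$
|\ln\varepsilon_1|=\frac{2\sqrt2}3\left(K-\frac1K\right)l^{3/2}-\frac12\left(K+\frac1K\right)l+O(l^{5/6}). \tag{6.2}
$$

Up to powers of $l$, there is one level below $\varepsilon$ in each region for which $\varepsilon_1=\varepsilon$. Hence $\ln N=-2l+O(\ln l)$.

Rare smaller regions do not change this count. Raising a maximum above its typical value lowers the log-probability by $4/h$ per unit of $|\ln\varepsilon|$. Enlarging the region costs only $2\,dl/(2h\,dl)=1/h$.

Inverting Eq. (6.2) gives

$$
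\begin{aligned}
\ln N&=-c\,|\ln\varepsilon|^{2/3}-\frac{K^2+1}{2(K^2-1)}\sqrt c\;|\ln\varepsilon|^{1/3}+O\!\left(|\ln\varepsilon|^{2/9}\right),\\
c&=\left(\frac3{K-K^{-1}}\right)^{2/3}.
\end{aligned}\tag{6.3}
$$

Substituting $K^2=1+1/v$ gives Eq. (1.2). The DOS is $N/|\varepsilon|$, up to factors absorbed in the error term.

For the isotropic lattice, Eq. (1.3) has a solution at every $\mu$. The singularity is therefore present at every disorder strength, with

$$
c\simeq(3\pi\mu)^{2/3}\quad(\mu\to\infty),\qquad c\simeq\left(\frac{3\pi}{2|\ln\mu|}\right)^{2/3}\quad(\mu\to0). \tag{6.4}
$$

At weak disorder the first term of Eq. (1.2) dominates only when $|\ln\varepsilon|\gg\mu^2$.

Near the edge of the critical phase, $v$ is proportional to the distance $\delta$ from that edge. Both terms of Eq. (1.2) then depend only on $\delta^{1/2}|\ln\varepsilon|$. This is the scaling variable expected from the directed polymer, whose free energy fluctuates by $\delta^{-1/2}$ over its correlation length $\delta^{-3/2}$.

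## VII. Conclusions

The weak-disorder theory of Ref. [4] gives the exponent $2/3$ and leaves its amplitude as a nonuniversal constant. For the lattice model (2.1), we have obtained the same exponent at arbitrary disorder strength. We have also found the amplitude and the first correction in closed form, as functions of the bond distribution.

The ingredients were checked against perturbation theory, the log-Gamma polymer, and the two-loop Cardy–Ostlund amplitude. The central coefficient was computed twice, once from the actions and once from the angles.

Two problems remain. The first is to bound the errors of the coarse graining and of the scaling hypothesis rigorously.

The second concerns other bond distributions. Equation (6.3) involves only the stiffness $K$, which is defined by the curvature of the dimer free energy for any positive weights. We expect it to hold for other independent bond distributions, with only Eq. (4.9) being special to the Gamma law. We have not shown this.

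## Appendix A: Action-angle variables

Let $\eta_F$ be the logarithm of the alternating product of bond strengths around the plaquette $F$. Goncharov and Kenyon [11] introduced the bracket $\{\eta_F,\eta_{F'}\}=\epsilon_{FF'}$, where $\epsilon$ is the antisymmetric adjacency matrix of the dual lattice. The zigzag products are its Casimirs, and the coefficients of $P$ commute.

The bracket has constant coefficients. Its Liouville measure, times the flat measure on the logarithms of the Casimirs, is therefore the flat measure of Sec. III.

The area of a hole is $\pm\oint_n\ln|w|\,d\ln|z|$. Varying $P=0$ at fixed $z$ gives

$$
\pi^2\frac{\partial I_n}{\partial\ln|D_e|}=\pm\oint_n\Omega_e. \tag{A1}
$$

Fock's parametrization and Fay's identity [12,14] give

$$
\eta_F=\sum_{F'}\epsilon_{FF'}\ln\vartheta(t_{F'})+{\rm const},\qquad \oint_n\Omega_e=\pm\,\partial_{t_n}\ln\frac{\vartheta(t_F)}{\vartheta(t_{F'})}. \tag{A2}
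$$

Here $t_F$ is $t$ shifted by a constant vector, and "const" is independent of $t$. In the second formula, $F$ and $F'$ are the two plaquettes that share $e$.

Changing $\ln|D_e|$ changes $\eta_F$ and $\eta_{F'}$ by opposite amounts. So $\pi^2\partial I_n/\partial\eta_F=\pm\partial_{t_n}\ln\vartheta(t_F)$, up to a term independent of $F$ that drops out of the bracket. It follows that

$$
\{\eta_F,\pi^2I_n\}=\pm\frac{\partial\eta_F}{\partial t_n}. \tag{A3}
$$

Thus $\pi^2I_n$ generates translations of $t_n$, and the Liouville measure is proportional to $\prod_ndI_n\,dt_n$. For the honeycomb lattice, a closely related identification of the Poisson structure was proved by George and Inchiostro [11].

## Appendix B: The amoeba as an effective medium

Two kinds of harmonic function on $\Sigma$ occur. Those that are constant on each oval see the holes as perfect conductors. Those with zero normal derivative see them as insulators.

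By (ii), the components of $\nabla R$ are of the first kind and those of $X$ are of the second, and the two are harmonic conjugates. The coarse-grained relation $B=\nabla\sigma$ therefore fixes both effective conductivities. In isotropic coordinates they are $K$ and $1/K$, in accordance with Keller's duality [20].

On the ovals, $\omega_j$ is the flux of a function $G_j$ of the first kind, which carries unit charge on hole $j$ and none on the others. The function $f$ is of the second kind and has a source of flux $\pi$ at $u$. Up to constants, their coarse-grained forms are

$$
\bar G_j=-\frac1{2\pi K}\ln|n-n_j|,\qquad \bar f=\frac K2\ln|n|. \tag{B1}
$$

Let $\chi$ vary slowly and vanish near both sources. We integrate $\int_\Sigma\chi\,\nabla f\cdot\nabla G_j$ by parts in two ways.

Moving the derivative off $G_j$ produces no boundary term. It leaves the mean current of $f$ and gives $K^{-1}\int\chi\,\nabla\bar f\cdot\nabla\bar G_j$.

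Moving the derivative off $f$ produces boundary terms. The part containing $f_k$ supplies the current that passes through the holes, and combines with the bulk term into $K\int\chi\,\nabla\bar f\cdot\nabla\bar G_j$. The remaining part is $\pm\sum_k\chi(n_k)\,Q_{jk}$.

Equating the two results gives

$$
\sum_k\chi(n_k)\,Q_{jk}=\pm\left(K-\frac1K\right)\int d^2n\,\chi\,\nabla\bar f\cdot\nabla\bar G_j. \tag{B2}
$$

There is one hole per unit area, so Eqs. (B1) and (B2) yield Eq. (5.7). No assumption on the size or shape of the holes was needed.

Holes far from $u$ contribute only $O(l)$ to Eq. (5.6). This remains true near the edge of the amoeba, where $K$ diverges, because Eq. (B2) then involves only the bounded factor $(K-K^{-1})/K$.
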